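\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=3pt, itemsep=0pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\cpx}[1]{\|#1\|}

\title{Integer Complexity Is NP-Complete under Randomized Reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complexity $\cpx{n}$ of a positive integer $n$ is the least number of ones needed to write $n$ using additions, multiplications and parentheses. It has been studied since 1953, and all known algorithms for computing it take time exponential in the number of digits of $n$. Deciding whether $\cpx{n}\le k$ is in NP, but it was open whether this problem is NP-hard.

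We prove that it is NP-hard under randomized reductions with one-sided error. So $\cpx{n}$ cannot be computed in polynomial time unless NP $\subseteq$ BPP. Under the same assumption, $\cpx{n}$ cannot be approximated within an additive error of $(\log n)^{\gamma}$ for some constant $\gamma>0$, and the defect $\cpx{n}-3\log_3 n$ cannot be approximated within any constant factor. The proof builds on an idea that Chen, Li and Liang used for fixed charge transportation: random integers from a polynomial range have no short linear relations, and this suffices to encode a gap problem of bounded frequency. We place such integers in the exponents of powers of $3$, and show that they prevent a short expression from gaining much from carries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In 1953, Mahler and Popken \cite{MP53} studied the numbers that can be built from a given number of copies of one constant by additions and multiplications. When the constant is $1$, this leads to the \emph{complexity} $\cpx{n}$ of a positive integer $n$, the least number of ones in such an expression for $n$. For example, $11=(1+1+1)(1+1+1)+1+1$ has complexity $8$. The notion was popularized by Guy \cite{G86}, and it is Problem F26 in his collection of unsolved problems \cite{G04}. It is classical that $3\log_3 n\le \cpx{n}\le 3\log_2 n$ for all $n\ge 2$, and that the powers of $3$ attain the lower bound \cite{G86}.

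A series of papers has reduced the time needed to compute $\cpx{n}$. Dynamic programming takes $O(n^2)$ steps. The exponent was lowered by Srinivas and Shankar \cite{SS08}, by Arias de Reyna and van de Lune \cite{AL14}, and by Cordwell et al.\ \cite{C19}. He \cite{H24} then gave an algorithm with running time $O(n^{0.6154})$. All these bounds are exponential in the length of the input. In another line of work, Altman and Zelinsky \cite{AZ12} introduced the \emph{defect} $\cpx{n}-3\log_3 n$. Altman described the integers of bounded defect by finitely many polynomials evaluated at powers of $3$ \cite{A16}, and turned this description into algorithms \cite{A18}.

Much less is known on the negative side. Arias de Reyna \cite{A00} observed that deciding whether $\cpx{n}\le k$ is in NP, and discussed the problem in connection with P versus NP. Hardness is known for some related problems, in which many values must be computed together and intermediate results may be reused. Examples are addition sequences \cite{DLS81} and several shift-and-add problems \cite{FCLS26}. An expression for $n$ has one output and reuses nothing, so these results do not apply to it. We are not aware of any earlier hardness result for integer complexity.

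In this paper, we show that the problem is NP-complete under randomized reductions. Our starting point is the APX-hardness proof of Chen, Li and Liang \cite{CLL25} for pure fixed charge transportation with uniform costs. We explain the connection in Section~\ref{sec:overview}.

\subsection{Formal Definition of the Problem}

We have $\cpx{1}=1$, and for $n\ge 2$,
\[
\cpx{n}=\min\big\{\cpx{a}+\cpx{a'} \;:\; 1\le a,a'<n,\ \ a+a'=n \text{ or } aa'=n\big\}.
\]
An instance of the Integer Complexity (IC) problem consists of two positive integers $n$ and $k$ written in binary, and the question is whether $\cpx{n}\le k$. An optimum expression has $O(\log n)$ ones, so IC is in NP.

Following \cite{AZ12,A18}, the \emph{defect} and the \emph{stable defect} of $n$ are
\[
\delta(n):=\cpx{n}-3\log_3 n\ \ge 0 \qquad\text{and}\qquad \delta_{\mathrm{st}}(n):=\min_{j\ge 0}\delta(3^jn).
\]

\subsection{Our Results}

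Table~\ref{tab:results} lists the guarantees that we rule out for polynomial-time algorithms, deterministic or randomized.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}\hline
Quantity & Guarantee ruled out & Assumption\\\hline\hline
$\cpx{n}$ & exact value, or additive error $(\log n)^\gamma$ & NP $\not\subseteq$ BPP\\\hline
$\delta(n)$, $\delta_{\mathrm{st}}(n)$ & any constant factor & NP $\not\subseteq$ BPP\\\hline
$\delta(n)$, $\delta_{\mathrm{st}}(n)$ & factor $(\log\log n)^{c}$, for any $c<1/2$ & NP $\not\subseteq$ BPTIME(quasi-poly)\\\hline
\end{tabular}
\caption{Hardness of integer complexity. The input has length $\Theta(\log n)$.}
\label{tab:results}
\end{table}

Our main result concerns exact computation.

\begin{theorem}
\label{thm:main}
The Integer Complexity (IC) problem is NP-complete under randomized polynomial-time many-one reductions. The reduction always maps yes-instances to yes-instances, and it maps no-instances to no-instances with probability at least $1/2$.
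\end{theorem}

The reduction creates a gap, which gives two inapproximability results.

\begin{theorem}
\label{thm:additive}
For some constant $\gamma>0$, no polynomial-time algorithm approximates $\cpx{n}$ within an additive error of $(\log n)^\gamma$, unless NP $\subseteq$ BPP.
\end{theorem}

\begin{theorem}
\label{thm:defect}
No polynomial-time algorithm approximates $\delta(n)$ within a constant factor, unless NP $\subseteq$ BPP. For any constant $c<1/2$, no polynomial-time algorithm approximates $\delta(n)$ within a factor of $(\log\log n)^c$, unless NP has randomized quasi-polynomial time algorithms. Both statements also hold for $\delta_{\mathrm{st}}(n)$.
\end{theorem}

\noindent{\bf Organization}\ \ Section~\ref{sec:prelim} states the problem we reduce from, and Section~\ref{sec:overview} outlines the ideas. Section~\ref{sec:reduction} gives the reduction and derives Theorems~\ref{thm:main}, \ref{thm:additive} and \ref{thm:defect} from one structural statement, Lemma~\ref{lemma:clusters}. That lemma is proved in Sections~\ref{sec:forests}, \ref{sec:balanced} and \ref{sec:clusters}. We close with open problems in Section~\ref{sec:discussion}.

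\section{Preliminaries}
\label{sec:prelim}

\noindent{\bf 3SAT with Bounded Frequency}\ \ A 3SAT-5 formula is a CNF formula in which every clause has three literals on distinct variables, and every variable occurs in exactly five clauses. A formula with $t$ variables thus has $5t/3$ clauses. Apart from the inequality $\delta(n)\ge 0$, the following is the only earlier result that our proofs use.

\begin{theorem}[\cite{F98}]
\label{thm:3sat5}
There is a constant $\epsilon_0>0$ for which it is NP-hard to tell apart the following two kinds of 3SAT-5 formulas:
\begin{itemize}
\item yes-instances, which are satisfiable;
\item no-instances, in which every assignment satisfies at most a $1-\epsilon_0$ fraction of the clauses.
\end{itemize}
\end{theorem}

Throughout, we fix a constant $0<\epsilon\le\epsilon_0/100$ such that $1/\epsilon$ is an integer.\smallskip

\noindent{\bf Polynomials}\ \ Let $Q$ be a polynomial with constant term $1$ in a set $V$ of indeterminates. We write $c_\alpha(Q)$ for the coefficient of a monomial $\alpha$, and $Q(\mathbf 1)$ for the sum of all coefficients. For $u,v\in V$, let $\omega_{uv}=1$ if $u\ne v$ and $\omega_{uv}=2$ if $u=v$, and define
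\[
J_{uv}(Q):=c_u(Q)\,c_v(Q)-\omega_{uv}\,c_{uv}(Q).
\]
The numbers $c_v(Q)$ and $-J_{uv}(Q)$ are the first and second partial derivatives of $\ln Q$ at the origin. Hence they add up when polynomials are multiplied. We write $Q\succeq Q'$ if $Q-Q'$ has no negative coefficient.\smallskip

\noindent{\bf Other Notations}\ \ For a vector $\theta$ and a set $A$ of its coordinates, $\theta(A)$ is the sum of $\theta_g$ over $g\in A$. For a vector $b$ indexed by $V$ and a monomial $\alpha$, $b(\alpha)$ is the sum of $b_v$ over the indeterminates of $\alpha$, counted with multiplicity. We write $a=a'\pm\eta$ for $|a-a'|\le\eta$. In a rooted forest, ancestors and descendants are always proper. Two nodes are \emph{comparable} if they are equal or one is an ancestor of the other. An \emph{antichain} is a possibly empty set of pairwise incomparable nodes.

\section{Overview of Techniques}
\label{sec:overview}

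\noindent{\bf Hardness from Grouping Factors}\ \ By Horner's rule, a sum of $r$ powers of $3$ has defect at most $r$. Also, the defect of a product is at most the sum of the defects of the factors. So a product of short polynomials with non-negative coefficients, evaluated at powers of $3$, has small defect. Factorization into such polynomials is not unique, as the classical identity $(1+x+x^2)(1+x^3)=(1+x)(1+x^2+x^4)$ shows \cite{HN50}. The reason is that the factor $1-x+x^2$ cannot stand alone, and has a choice of partners that hide its negative coefficient. We create one such factor for every clause, and it can be absorbed by any true literal of the clause. Our integer $n$ is the value of the product of all factors, so it can be computed without knowing a satisfying assignment.\smallskip

\noindent{\bf Random Numbers and Balanced Sets}\ \ For the lower bound, we must handle expressions that use carries and so do not come from polynomial identities. Here we follow Chen, Li and Liang \cite{CLL25}. Their problem is to partition sources and sinks into many \emph{balanced sets}, in which supply equals demand. They draw the demands at random from a polynomial range. This removes all short linear relations, so a balanced set is either a union of intended sets or is large. Long relations remain, but they are too few to close the gap of an instance with bounded frequency.

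We draw the \emph{exponents} at random from a polynomial range. Expanding an expression for $n$ gives a sum of powers of $3$, which we treat as sources. The monomials of degree at most $2$ in our product are the sinks. We partition the sources and sinks into nearly balanced sets. After a small fraction of the indeterminates is given up, the partition respects products of monomials.\smallskip

\noindent{\bf Counting the Partitions}\ \ The union bound of \cite{CLL25} does not suffice for us. Our supplies are chosen by an adversary who has seen the random numbers, and there are exponentially many of them. The main new step is to build the partition by repeatedly merging two unbalanced sets whose surpluses have similar magnitude. Since supplies are positive, we can always find two such sets that have names of logarithmic length. The partition then has a description much shorter than the random exponents, so it can impose only a few linear relations on them. Splitting an exponential equation into vanishing subsums is standard in Diophantine analysis, see e.g.\ \cite{L84}, and Erd\H{o}s \cite{E60} used counting to prove lower bounds for addition chains.\smallskip

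\noindent{\bf From Balanced Sets to Clusters}\ \ In an expression of small defect, every addition has one small summand. This forces the additions that create the monomials of degree $1$ to form disjoint chains, which we call clusters. Clusters behave like factors up to degree $2$. In our construction, the coefficients of degree at most $2$ already determine an assignment that satisfies almost all clauses.

\section{Hardness of Integer Complexity (IC) via Reduction from 3SAT-5}
\label{sec:reduction}

All our results follow from the next theorem, in which $K_0:=2\cdot 10^7$.

\begin{theorem}
\label{thm:gap}
There is a randomized algorithm that takes a 3SAT-5 formula with $t$ variables and an integer $L\ge1$, runs in time $(tL)^{O(L^2)}$, and outputs a positive integer $n$ with the following properties.
\begin{itemize}
\item For a yes-instance, we always have $\delta(n)\le K_0tL$.
\item For a no-instance, we have $\delta_{\mathrm{st}}(n)>\epsilon tL^2/60$ with probability at least $1/2$.
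\end{itemize}
\end{theorem}

\subsection{The Construction}

Let $y_1,\dots,y_t$ be the variables of the formula. For every $i$, we add the \emph{trivial clause} $y_i\vee\neg y_i$. There are now $8t/3$ clauses. We create $3t$ \emph{gadgets}: one for each index $i\in[t]$, and one for each literal $\ell$. Let $\calC_i$ be the set of the six clauses in which the variable $y_i$ occurs, and let $\calC_\ell$ be the set of clauses containing the literal $\ell$. The \emph{members} of a clause $C$ are the gadgets in $M(C):=\{j: C\in\calC_j\}$. An original clause has six members, and a trivial clause has three.

The set $V$ of indeterminates contains $x_C$ for every clause $C$, $s_j$ for every gadget $j$, and $p_{\ell,1},\dots,p_{\ell,L}$ for every literal $\ell$. So $|V|\le 8tL$. For a gadget $j$, let
\[
\Phi_j:=\prod_{C\in\calC_j}(1+x_C),\qquad \Psi_j:=\prod_{C\in\calC_j}(1+x_C+x_C^2).
\]
We define the following \emph{factors}:
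\begin{align*}
Q_C&:=1-x_C+x_C^2 &&\text{for every clause } C,\\
Q_\ell&:=s_\ell+\Phi_\ell\cdot(1+p_{\ell,1}+\dots+p_{\ell,L}) &&\text{for every literal }\ell,\\
Q_i&:=s_i+\Phi_i+s_i\,(s_{y_i}+s_{\neg y_i})\,\Phi_i\,(\Psi_i-1) &&\text{for every } i\in[t].
\end{align*}
There are $f\le 6t$ factors, each with constant term $1$ and degree at most $20$. We have $Q_C(\mathbf 1)=1$, $Q_\ell(\mathbf 1)\le 129L$ and $Q_i(\mathbf 1)\le 10^5$. Let $P$ be the product of all factors, and write $c_\alpha:=c_\alpha(P)$ and $J_{uv}:=J_{uv}(P)$.

\begin{claim}
\label{claim:coefficients}
The polynomial $P$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $c_{x_C}=|M(C)|-1\le 5$ for every clause $C$, and $c_v=1$ for every other $v\in V$.
\item $J_{s_jv}=1$ if $v=s_j$, if $v=x_C$ with $j\in M(C)$, or if $j$ is a literal and $v=p_{j,r}$.
\item $J_{uv}=0$ if $u=p_{\ell,r}$ and $v=p_{\ell',r'}$ with $\ell\ne\ell'$.
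\end{enumerate}
\end{claim}
\begin{proof}
We add up the contributions of the factors. The last summand of $Q_i$ has only terms of degree at least $3$, so it can be ignored. The linear coefficient of $x_C$ is $1$ in $Q_j$ for $j\in M(C)$, and $-1$ in $Q_C$. Every other indeterminate occurs in one factor only, with linear coefficient $1$. This gives (a) and (c). The only term of degree at most $2$ involving $s_j$ is the term $s_j$ of $Q_j$. So $J_{s_jv}=c_v(Q_j)$, which gives (b).
\end{proof}

We next fix the parameters. Let
\[
m:=\lfloor\epsilon tL^2\rfloor,\qquad N:=200t^2L^2,\qquad \Lambda:=2^N .
\]
Let $\Delta$ be the smallest power of two that is at least $N^{91L^2/\epsilon}$, and let $\zeta:=3^{-\Delta}$. Then $m+2\le N$, and there are at most $N$ monomials of degree at most $2$. The absolute values of the coefficients of $P$ sum to at most $(10^5L)^{6t}\le\Lambda$. In our estimates we use, without further mention, that
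\[
\Lambda\ge 2^{200},\qquad 2^m+N\le\Lambda,\qquad 3^m\le\Lambda^2,\qquad \Lambda^{10}\zeta\le1 .
\]

For every $v\in V$, we independently draw a uniformly random integer $b_v\in[10\Delta,11\Delta)$. Let $z_v:=3^{-b_v}\in[\zeta^{11},\zeta^{10}]$, and let $z_\alpha:=3^{-b(\alpha)}$ for a monomial $\alpha$. We output
\[
n:=3^H P(z)=\prod_{\text{factors }Q}3^{220\Delta}Q(z),\qquad\text{where } H:=220\Delta f .
\]
Each $3^{220\Delta}Q(z)$ is an integer, so $n$ is an integer that can be computed in time $(tL)^{O(L^2)}$. We have
\begin{equation}
\label{eq:truncate}
P(z)=1\pm\Lambda\zeta^{10}\qquad\text{and}\qquad P(z)=\sum_{\deg\alpha\le2}c_\alpha z_\alpha\ \pm\ \Lambda\zeta^{30}.
\end{equation}
In particular, $n$ is positive.

\subsection{The Case of Yes-Instances}

We first show that the factors of a variable and of one of its literals can together absorb any clauses containing the literal.

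\begin{claim}
\label{claim:absorb}
Let $\ell\in\{y_i,\neg y_i\}$, let $\calD\subseteq\calC_\ell$, and let $D:=\prod_{C\in\calD}Q_C$. Then $Q_iQ_\ell D\succeq0$.
\end{claim}
\begin{proof}
As $\calC_\ell\subseteq\calC_i$, the quotient $\Phi_i/\Phi_\ell$ is a polynomial, and $\Phi_i/\Phi_\ell\succeq1$. Multiplying out, we get $Q_iQ_\ell=s_is_\ell+\Phi_\ell G$, where $G$ is a sum of polynomials with non-negative coefficients. One of them is $s_is_\ell(\Psi_i-1)(\Phi_i/\Phi_\ell)Q_\ell$. Hence $G\succeq s_is_\ell(\Psi_i-1)$. Since $(1+x)(1-x+x^2)=1+x^3$, we also have $\Phi_\ell D\succeq1$. Therefore
\[
Q_iQ_\ell D= s_is_\ell D+(\Phi_\ell D)\,G\ \succeq\ s_is_\ell\,(D+\Psi_i-1)\ \succeq\ 0 .
\]
The last step holds because every non-constant monomial of $D$ has coefficient $1$ or $-1$ in $D$, and coefficient $1$ in $\Psi_i$.
\end{proof}

\begin{lemma}
\label{lemma:yes}
If the formula is a yes-instance, then $\delta(n)\le K_0tL$.
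\end{lemma}
\begin{proof}
Fix a satisfying assignment, and assign every clause to one of its true literals. For each $i$ we form two groups of factors. The first contains $Q_i$, the factor $Q_\ell$ of the true literal $\ell$ of $y_i$, and the factors of the clauses assigned to $\ell$. The second contains only the factor of the false literal. These groups partition the factors.

Let $G$ be the product of a group with $f'$ factors. It has constant term $1$, and $G\succeq0$ by Claim~\ref{claim:absorb}. So $3^{220\Delta f'}G(z)$ is a sum of $r:=G(\mathbf 1)$ powers of $3$, with exponents $220\Delta f'=e_1\ge e_2\ge\dots\ge e_r\ge0$. We write it as
\[
\big(\cdots\big((1\cdot3^{e_1-e_2}+1)\,3^{e_2-e_3}+1\big)\cdots+1\big)\,3^{e_r},
\]
which takes $3e_1+r$ ones. Multiplying the expressions of all groups gives
\[
\cpx{n}\le 3H+t\cdot129L\cdot(10^5+1)\le 3H+K_0tL .
\]
Every group has $G(z)\ge1$, so $n\ge3^H$ and the lemma follows.
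\end{proof}

\subsection{The Case of No-Instances}

Suppose for a moment that $P=\prod_K G_K$, where each $G_K\succeq0$ has constant term $1$. Let $w_K(v):=c_v(G_K)$. Then $\sum_K w_K(v)=c_v$ and $\sum_Kw_K(u)w_K(v)\ge J_{uv}$, with equality unless some $G_K$ contains the monomial $uv$. The next lemma says that a small defect of the \emph{integer} $n$ has nearly the same consequences.

\begin{lemma}
\label{lemma:clusters}
Let $\eta:=1/200$. The following holds with probability at least $1/2$ over $b$. If $\delta_{\mathrm{st}}(n)\le\epsilon tL^2/60$, then there are a set $V_0\subseteq V$ of at most $6\epsilon t$ \emph{dead} indeterminates, a set of at most $m$ \emph{exceptional} monomials of degree $2$, a finite set $\calK$ of \emph{clusters}, and reals $w_K(v)\ge0$ for $K\in\calK$ and $v\in V\setminus V_0$, such that for all $u,v\in V\setminus V_0$ (possibly equal):
\begin{enumerate}[label=(P\arabic*), leftmargin=*]
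\item $\sum_K w_K(v)=c_v\pm\eta$;
\item $\sum_K w_K(u)w_K(v)\ge J_{uv}-\eta$;
\item $\sum_K w_K(u)w_K(v)\le J_{uv}+\eta$, unless $uv$ is exceptional.
\end{enumerate}
\end{lemma}

We prove this in Sections~\ref{sec:forests}--\ref{sec:clusters}. Here we use it to decode an assignment.

\begin{lemma}
\label{lemma:no}
If the formula is a no-instance, then $\delta_{\mathrm{st}}(n)>\epsilon tL^2/60$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
Suppose that the objects in Lemma~\ref{lemma:clusters} exist. It suffices to derive a contradiction.

Call an index $i$ \emph{damaged} if $Q_i$, $Q_{y_i}$ or $Q_{\neg y_i}$ involves a dead indeterminate. One indeterminate damages at most three indices, so at most $18\epsilon t$ indices are damaged. If $i$ is not damaged, we call the gadgets $i$, $y_i$ and $\neg y_i$ \emph{intact}.

Let $j$ be an intact gadget. By (P1), (P2) and Claim~\ref{claim:coefficients}, we have $\sum_Kw_K(s_j)\le1+\eta$ and $\sum_Kw_K(s_j)^2\ge1-\eta$. So some cluster $K(j)$ has $w_{K(j)}(s_j)\ge\frac{1-\eta}{1+\eta}\ge1-2\eta$. We call it the \emph{home} of $j$. The values $w_K(s_j)$ of the other clusters sum to at most $3\eta$. For every $v$ listed in Claim~\ref{claim:coefficients}(b), (P1) and (P2) now give
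$1-\eta\le(1+\eta)\,w_{K(j)}(v)+3\eta(5+\eta)$, and hence
\begin{equation}
\label{eq:home}
w_{K(j)}(v)\ge0.9 .
\end{equation}
This has two consequences.

First, if all members of a clause $C$ are intact, then two of them have the same home. Otherwise, as $|M(C)|\le6$, \eqref{eq:home} would give $\sum_Kw_K(x_C)\ge0.9\,|M(C)|>|M(C)|-1+\eta$, contrary to (P1).

Second, suppose two distinct intact literals $\ell,\ell'$ have the same home. We call such literals \emph{crowded}. By \eqref{eq:home}, (P3) and Claim~\ref{claim:coefficients}(c), all $L^2$ monomials $p_{\ell,r}p_{\ell',r'}$ are exceptional. Each such monomial involves two literals, so there are at most $2m/L^2\le2\epsilon t$ crowded literals.

Call $i$ \emph{good} if it is not damaged and neither of its literals is crowded. All but at most $20\epsilon t$ indices are good. Let $i$ be good, and apply the first consequence to the trivial clause of $y_i$. It shows that the gadget $i$ shares its home with exactly one of the literals $y_i$ and $\neg y_i$. We set that literal to true. The remaining variables are set arbitrarily.

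Consider an original clause $C$ whose three indices are good. Two of its members have the same home. The home of each member is the home of a literal of its own variable, and none of these literals is crowded. So the two members belong to the same variable $y_i$. They are the gadget $i$ and the literal of $y_i$ that occurs in $C$, and therefore $C$ is satisfied.

Thus at most $100\epsilon t$ of the $5t/3$ original clauses are unsatisfied. This is a fraction of at most $60\epsilon<\epsilon_0$, which is impossible for a no-instance.
\end{proof}

Lemmas~\ref{lemma:yes} and \ref{lemma:no} prove Theorem~\ref{thm:gap}. We now derive the results of Section~\ref{sec:intro}. Since $\delta_{\mathrm{st}}(n)\le\delta(n)$, both bounds of Theorem~\ref{thm:gap} apply to both quantities.

Let $L$ be a constant with $\epsilon L/60\ge K_0+1$, and let $k:=\lfloor\log_3n^3\rfloor+K_0tL$. Then the reduction runs in polynomial time. For a yes-instance we have $\cpx{n}\le k$. For a no-instance we have $\cpx{n}>k+t$ with probability at least $1/2$. Together with Theorem~\ref{thm:3sat5}, this proves Theorem~\ref{thm:main}. As $\log n\le t^{O(1)}$, it also proves Theorem~\ref{thm:additive}.

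The ratio between the two bounds of Theorem~\ref{thm:gap} is $\Omega(L)$. Taking $L$ to be a large constant gives the first statement of Theorem~\ref{thm:defect}. For the second, take $L=\lceil\log t\rceil^a$ for an integer constant $a$ with $a/(2a+1)>c$. The reduction then runs in quasi-polynomial time, and $\log\log n=O(\log^{2a+1}t)$. So $(\log\log n)^c=o(L)$, which completes the proof of Theorem~\ref{thm:defect}.

\section{Ternary Forests for Integers of Small Defect}
\label{sec:forests}

We begin the proof of Lemma~\ref{lemma:clusters} with a normal form for expressions. It is a variant of the low-defect trees of Altman \cite{A16}.

A \emph{ternary forest} consists of a rooted forest, two integers $k_g,e_g\ge0$ for every node $g$, and an integer $k_0$, which may be negative. The \emph{value} of a node $g$ is the positive integer
\[
Y_g:=3^{k_g}\prod_{g'\text{ child of }g}Y_{g'}\ +\ 3^{e_g},
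\]
and we require that $q_g:=3^{e_g}/Y_g\le1/2$. The forest \emph{represents} the number $3^{k_0}\prod_{g\text{ root}}Y_g$. It has \emph{size at most} $s$ if it has at most $s$ nodes and $e_g\le s$ for every node $g$. Note that $Y_g$ is at least the product of the values in any antichain of descendants of $g$.

\begin{lemma}
\label{lemma:forest}
Every positive integer $a$ is represented by a ternary forest of size at most $60\,\delta(a)$ with $k_0\ge0$.
\end{lemma}
\begin{proof}
We use induction on $a$. For $a\in\{1,3\}$ we take the empty forest. For $a=2$ we take one node with $k_g=e_g=0$, and note that $\delta(2)>0.1$. Now let $a\ge4$. There are $a'\ge a''$, both smaller than $a$, with $\cpx{a}=\cpx{a'}+\cpx{a''}$ and either $a=a'a''$ or $a=a'+a''$.

If $a=a'a''$, then $\delta(a)=\delta(a')+\delta(a'')$. We take the disjoint union of the two forests and add their exponents $k_0$.

If $a=a'+a''$, then
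\[
\delta(a)-\delta(a')=\cpx{a''}-3\log_3(1+a''/a')\ \ge\ \cpx{a''}/20 .
\]
For $a''\ge2$, this follows from $\cpx{a''}\ge2$ and $3\log_32<1.9$. For $a''=1$, it follows from $a'\ge3$ and $3\log_3(4/3)<0.8$. The ternary expansion writes $a''$ as a sum of at most $2(\log_3a''+1)\le3\cpx{a''}$ powers $3^e$, each with $e\le\cpx{a''}$ and $3^e\le a'$. We add these powers to the forest of $a'$ one at a time. To add $3^e$, we create a node $g$ whose children are the current roots, set $k_g:=k_0$ and $e_g:=e$, and then reset $k_0$ to $0$. The final forest has size at most $60\,\delta(a')+3\cpx{a''}\le60\,\delta(a)$.
\end{proof}

Suppose $\delta(3^jn)\le\epsilon tL^2/60$ for some $j\ge0$. We apply Lemma~\ref{lemma:forest} to $3^jn$ and decrease $k_0$ by $j$. This gives a ternary forest of size at most $m$ that represents $n$. From now on we only work with such forests.

Multiplying out a forest gives one power of $3$ for every antichain. It is convenient to describe this expansion by a random experiment. Mark every node $g$ independently with probability $q_g$, and let $\bfA$ be the antichain of marked nodes that have no marked ancestor. Define the integers
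\[
h:=k_0+\sum_gk_g,\qquad \theta_g:=k_g-e_g+\sum_{g'\text{ descendant of }g}k_{g'} .
\]

\begin{claim}
\label{claim:antichain}
For a ternary forest of size at most $m$ that represents $n$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Pr[\bfA=A]=3^{h-\theta(A)}/n$ for every antichain $A$.
\item $\Pr[\bfA=\emptyset]\ge2^{-m}$, and $\Pr[\bfA=A']\ge2^{-m}\Pr[\bfA=A]$ for all antichains $A'\subseteq A$.
\item $2^{-m}q_g\le\Pr[g\in\bfA]\le q_g$ for every node $g$.
\item If $g$ and $g'$ are incomparable, then $\Pr[g\in\bfA]\Pr[g'\in\bfA]=\Pr[g,g'\in\bfA]\cdot\prod_a(1-q_a)$, where $a$ ranges over their common ancestors.
\end{enumerate}
\end{claim}
\begin{proof}
Let $B$ be the set of nodes that are not in $A$ and have no ancestor in $A$. Then $\bfA=A$ if and only if all nodes of $A$ and no nodes of $B$ are marked. So
\[
\Pr[\bfA=A]=\prod_{g\in A}q_g\prod_{g\in B}(1-q_g)=\prod_{g\in A}\frac{3^{e_g}}{Y_g}\ \prod_{g\in B}\frac{3^{k_g}\prod_{g'\text{ child of }g}Y_{g'}}{Y_g}.
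\]
The set $A\cup B$ consists exactly of the roots and the children of the nodes in $B$. Hence the product telescopes to $3^{k_0+k(B)+e(A)}/n$, which is (a). The first equality and $q_g\le1/2$ give (b). Finally, an antichain is contained in $\bfA$ if and only if its nodes are marked and their ancestors are not. This gives (c) and (d).
\end{proof}

By (a), (b) and \eqref{eq:truncate}, we have $2^{-m-1}\le 3^{h-H}\le2$. So $H-m-1\le h\le H$, and there are at most $N$ possible values of $h$.

\section{Balanced Sets and Independence of the Random Exponents}
\label{sec:balanced}

We now view a forest for $n$ as a system of supplies and demands.
\begin{itemize}
\item Every antichain $A$ is a \emph{source}, with exponent $h-H-\theta(A)$ and supply $3^{h-H-\theta(A)}$.
\item Every monomial $\alpha$ of degree at most $2$ is a \emph{sink}, with exponent $-b(\alpha)$ and demand $c_\alpha3^{-b(\alpha)}$. This includes the monomial $1$ and the monomials with $c_\alpha=0$.
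\end{itemize}
There are at most $\Lambda$ sources and sinks in total. By Claim~\ref{claim:antichain}(a), the supply of $A$ is $P(z)\Pr[\bfA=A]$. So \eqref{eq:truncate} and Claim~\ref{claim:antichain}(b) give:
\begin{enumerate}[label=(A\arabic*), leftmargin=*]
\item The total supply and the total demand differ by at most $\Lambda\zeta^{30}$.
\item If $A'\subseteq A$, then the supply of $A'$ is at least $1/\Lambda$ times the supply of $A$.
\end{enumerate}
The goal of this section is the following lemma. It plays the role that the absence of short relations plays in \cite{CLL25}.

\begin{lemma}
\label{lemma:labels}
The following holds with probability at least $1/2$ over $b$. For every ternary forest of size at most $m$ that represents $n$, there are a set $V_0\subseteq V$ with $|V_0|\le6\epsilon t$, a real vector space $\Gamma$, a label $d_g\in\Gamma$ for every node $g$, and a label $\chi_v\in\Gamma$ for every $v\in V$, such that:
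\begin{enumerate}[label=(L\arabic*), leftmargin=*]
\item $\chi_v=0$ for $v\in V_0$, and the labels of any six or fewer elements of $V\setminus V_0$ are linearly independent.
\item For every $\xi\in\Gamma$, the total supply of the sources $A$ with $d(A)=\xi$ and the total demand of the sinks $\alpha$ with $\chi(\alpha)=\xi$ differ by at most $\Lambda\zeta^{29}$.
\end{enumerate}
\end{lemma}

\subsection{A Small Family of Partitions into Balanced Sets}

In this subsection we fix only a rooted forest with at most $m$ nodes, without its numbers $k_g$ and $e_g$, and the integer $h$. We regard $x=(\theta,b)$ as a point in a real space of dimension at most $m+|V|$. The exponent of each source and each sink is an affine function of $x$ with integer coefficients. An integer point $x$ is \emph{admissible} if it satisfies (A1) and (A2).

A \emph{flat} is a non-empty affine subspace. A flat $U$ partitions the sources and sinks into \emph{classes}: two of them are in the same class if the difference of their exponents is constant on $U$. The \emph{surplus} $\sigma_\kappa(x)$ of a class $\kappa$ is its total supply minus its total demand at $x$. We say that $U$ \emph{balances} $x$ if $x\in U$ and $|\sigma_\kappa(x)|\le\zeta^{29}$ for every class $\kappa$ of $U$.

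A \emph{name} is an affine function obtained from the exponent of a sink by subtracting at most two coordinates $\theta_g$, not necessarily distinct. There are at most $N(m+1)^2\le N^3$ names. A name $\lambda$ \emph{names} a class $\kappa$ of $U$ if, on $U$, it differs by a constant from the exponents in $\kappa$. In that case
\begin{equation}
\label{eq:surplus}
\sigma_\kappa(x)=\tau(U,\lambda)\cdot3^{\lambda(x)}\qquad\text{for all }x\in U,
\end{equation}
where the real number $\tau(U,\lambda)$ does not depend on $x$. A name names at most one class, and every class containing a sink has a name. Most other classes may have no name, but the next claim shows that the named ones suffice.

\begin{claim}
\label{claim:two-names}
Let $x\in U$ be admissible, and suppose $U$ does not balance $x$. Then there are two distinct named classes whose surpluses at $x$ are non-zero and have absolute values within a factor of $2\Lambda^3$ of each other.
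\end{claim}
\begin{proof}
Let $\sigma^*:=\max_\kappa|\sigma_\kappa(x)|>\zeta^{29}$. By (A1), the sum of all surpluses has absolute value at most $\sigma^*/2$. So there are two distinct classes $\kappa_1,\kappa_2$ whose surpluses have absolute value at least $\sigma^*/(2\Lambda)$. Call a class $\kappa$ \emph{heavy} if $|\sigma_\kappa(x)|\ge\sigma^*/(2\Lambda^3)$. We need two distinct heavy named classes. If both $\kappa_1$ and $\kappa_2$ contain a sink, we are done.

Suppose $\kappa\in\{\kappa_1,\kappa_2\}$ has no sink. Then it contains a source $A$ with supply at least $\sigma^*/(2\Lambda^2)$. Choose a sequence $\emptyset=A_0\subset A_1\subset\dots\subset A_r=A$ that adds one node at a time, and call it the \emph{sequence of $\kappa$}. By (A2), every $A_i$ has supply at least $\sigma^*/(2\Lambda^3)$. Supplies are positive, so the class of $A_i$ is heavy whenever it has no sink. The class of $A_0$ contains the sink $1$, since both exponents are constant.

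Let $A_i$ be the first set in the sequence whose class $\kappa'$ has no sink. Write $A_i=A_{i-1}\cup\{g\}$, and let $\alpha$ be a sink in the class of $A_{i-1}$. Then $\kappa'$ is heavy, and $-b(\alpha)-\theta_g$ names it.

To find the second class, choose $\kappa''\in\{\kappa_1,\kappa_2\}$ different from $\kappa'$. If $\kappa''$ contains a sink, we are done. Otherwise, take the first set in the sequence of $\kappa''$ whose class has no sink and is different from $\kappa'$. This class is heavy. The class of the preceding set contains a sink or equals $\kappa'$, so it has a name that subtracts at most one coordinate. Subtracting one more coordinate gives a name for our class.
\end{proof}

\begin{lemma}
\label{lemma:flats}
There is a family of at most $N^{9(m+|V|)}$ flats such that every admissible point is balanced by one of them.
\end{lemma}
\begin{proof}
We build a tree of flats whose root is the whole space. The children of a flat $U$ are the flats
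\[
U\cap\{x:\lambda(x)-\lambda'(x)=r\},
\]
where $\lambda$ and $\lambda'$ name distinct classes of $U$, both $\tau(U,\lambda)$ and $\tau(U,\lambda')$ are non-zero, and $r$ is an integer within distance $2N$ of $\log_3|\tau(U,\lambda')/\tau(U,\lambda)|$. As the two classes are distinct, $\lambda-\lambda'$ is not constant on $U$. So every child has smaller dimension than $U$, and the tree has depth at most $m+|V|$. A flat has at most $N^6(4N+1)\le N^8$ children. Hence the tree contains at most $N^{9(m+|V|)}$ flats.

Suppose an admissible point $x$ lies in a flat $U$ of the tree that does not balance it. Let $\lambda$ and $\lambda'$ name the two classes given by Claim~\ref{claim:two-names}. By \eqref{eq:surplus} and $2\Lambda^3\le3^{2N}$, the integer $\lambda(x)-\lambda'(x)$ is one of the allowed values of $r$. So $x$ lies in a child of $U$. Walking down from the root, we must therefore reach a flat that balances $x$.
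\end{proof}

\subsection{Removing the Short Relations}

\begin{proof}[Proof of Lemma~\ref{lemma:labels}]
There are at most $N^{m+1}$ rooted forests with at most $m$ nodes, and at most $N$ values of $h$. For each choice we take the family of Lemma~\ref{lemma:flats}. Together these families contain at most $N^{10(m+|V|)}\le N^{90tL^2}$ flats, and they do not depend on the random choice of $b$.

For a flat $U$, let $W(U)$ be the space of linear forms in $(\theta,b)$ that are constant on $U$. Let $R(U)\subseteq W(U)$ be the subspace of forms that involve only $b$. We view $R(U)$ as a subspace of $\R^V$. If $(\theta,b)\in U$ for some $\theta$, then $b$ satisfies $\dim R(U)$ independent linear equations that depend only on $U$. These equations determine $\dim R(U)$ coordinates of $b$ from the others. So the random vector $b$ satisfies them with probability at most $\Delta^{-\dim R(U)}$. When $\dim R(U)>\epsilon t$, this is at most $N^{-91tL^2}$. By the union bound, with probability at least $1/2$, every flat $U$ of our families that contains a point $(\theta,b)$ has $\dim R(U)\le\epsilon t$. We assume this from now on.

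Consider a ternary forest of size at most $m$ that represents $n$. Its point $(\theta,b)$ is admissible, so it is balanced by a flat $U$ with $\dim R(U)\le\epsilon t$.

We start with $V_0=\emptyset$. As long as some vector of $R(U)$ has at least one and at most six non-zero coordinates outside $V_0$, we add these coordinates to $V_0$. Each step lowers the dimension of the projection of $R(U)$ to $\R^{V\setminus V_0}$. So in the end $|V_0|\le6\epsilon t$.

Let $\Gamma$ be the space of all linear forms in $(\theta,b)$, modulo the span of $W(U)$ and the forms $b_v$ with $v\in V_0$. Let $d_g$ and $\chi_v$ be the images of $\theta_g$ and $b_v$ in $\Gamma$. A linear dependence among the labels of at most six elements of $V\setminus V_0$ would give a vector of $R(U)$ with between one and six non-zero coordinates outside $V_0$. There is no such vector, so (L1) holds.

If two exponents differ by a constant on $U$, then their linear parts differ by an element of $W(U)$. So all sources and sinks in a class of $U$ have the same value of $d(A)$ or $\chi(\alpha)$. The sources and sinks with a given value $\xi$ thus form a union of at most $\Lambda$ classes. Each of these has surplus at most $\zeta^{29}$ in absolute value, which gives (L2).
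\end{proof}

\section{From Balanced Sets to Clusters}
\label{sec:clusters}

In this section, we complete the proof of Lemma~\ref{lemma:clusters}. We assume that the event of Lemma~\ref{lemma:labels} occurs and that $\delta_{\mathrm{st}}(n)\le\epsilon tL^2/60$. By Section~\ref{sec:forests}, $n$ is represented by a ternary forest of size at most $m$. We fix this forest, together with the set $V_0$ and the labels from Lemma~\ref{lemma:labels}. All probabilities below refer to the random antichain $\bfA$.

\subsection{Types of Antichains}

Let $\beta$ be a monomial of degree at most $2$ in the indeterminates $V\setminus V_0$. An antichain $A$ has \emph{type} $\beta$ if $d(A)=\chi(\beta)$. By (L1), an antichain has at most one type. The type of a node $g$ is the type of $\{g\}$, if there is one. An antichain is \emph{regular} if each of its subsets has a type.

\begin{claim}
\label{claim:types}
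The following hold.
\begin{enumerate}[label=(\alph*)]
\item $\Pr[\bfA\text{ has type }\beta]=z_\beta\,(c_\beta\pm\zeta^6)$ for every $\beta$ as above.
\item $\Pr[\bfA\text{ is not regular}]\le\zeta^{28}$.
\item The type of a regular antichain is the product of the types of its nodes.
\end{enumerate}
\end{claim}
\begin{proof}
By (L1), a sink $\alpha$ has $\chi(\alpha)=\chi(\beta)$ if and only if $\alpha$ is $\beta$ times a monomial in $V_0$. The total demand of these sinks is $z_\beta(c_\beta\pm\Lambda\zeta^{10})$. Since $z_\beta\ge\zeta^{22}$, (L2) shows that the sources of type $\beta$ have total supply $z_\beta(c_\beta\pm2\Lambda\zeta^7)$. Dividing by $P(z)=1\pm\Lambda\zeta^{10}$ gives (a).

If $A'$ has no type, then no sink $\alpha$ has $\chi(\alpha)=d(A')$. So $\Pr[\bfA=A']\le2\Lambda\zeta^{29}$ by (L2). By Claim~\ref{claim:antichain}(b), every antichain containing $A'$ has probability at most $2\Lambda^2\zeta^{29}$. There are at most $\Lambda$ antichains, and (b) follows.

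We prove (c) by induction on the size of the antichain. The empty set has type $1$. Suppose $A$, $\{g\}$ and $A\cup\{g\}$ have types $\beta$, $\beta'$ and $\beta''$, where $g\notin A$. Then $\chi(\beta)+\chi(\beta')=\chi(\beta'')$. This equation involves at most six indeterminates, so $\beta\beta'=\beta''$ by (L1).
\end{proof}

We declare a monomial of degree $2$ to be \emph{exceptional} if it is the type of some node. There are at most $m$ such monomials. For $v\in V\setminus V_0$, let $G_v$ be the set of nodes of type $v$. We call these nodes \emph{linear}, and give each $g\in G_v$ the weight $w_g:=\Pr[g\in\bfA]/z_v$.

\begin{claim}
\label{claim:first}
For every $v\in V\setminus V_0$, we have $\sum_{g\in G_v}w_g=c_v\pm\zeta^5$. Every linear node $g$ has $Y_g\ge\zeta^{-9}$.
\end{claim}
\begin{proof}
The sum equals $\mathbb E\,|\bfA\cap G_v|/z_v$. By Claim~\ref{claim:types}(c), $|\bfA\cap G_v|$ is the indicator of the event that $\bfA$ has type $v$, unless $\bfA$ is not regular or has a type of degree $2$. By Claim~\ref{claim:types}(a) and (b), these two cases have total probability at most $\zeta^{28}+2\Lambda\zeta^{20}$. As $|\bfA|\le m$, we get
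\[
\mathbb E\,|\bfA\cap G_v|=z_v(c_v\pm\zeta^6)\pm\zeta^{19}.
\]
The first statement follows from $z_v\ge\zeta^{11}$.

Since $c_v\le5$, a linear node $g$ has $\Pr[g\in\bfA]\le6\zeta^{10}$. By Claim~\ref{claim:antichain}(c), $q_g\le\zeta^9$. So $Y_g\ge1/q_g\ge\zeta^{-9}$.
\end{proof}

For $u,v\in V\setminus V_0$, let $S_{uv}$ be the sum of $w_gw_{g'}$ over the comparable ordered pairs $(g,g')\in G_u\times G_v$. Let $I_{uv}$ be the same sum over the incomparable pairs.

\begin{claim}
\label{claim:second}
We have $S_{uv}\ge J_{uv}-\zeta^4$. If $uv$ is not exceptional, then also $S_{uv}\le J_{uv}+\zeta^4$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:first},
\begin{equation}
\label{eq:total}
S_{uv}+I_{uv}=c_uc_v\pm11\zeta^5 .
\end{equation}
Let $X$ be the number of ordered pairs $(g,g')\in G_u\times G_v$ of distinct nodes that both lie in $\bfA$. An ancestor $a$ of a linear node has $Y_a\ge\zeta^{-9}$, and so $q_a\le3^m\zeta^9$. Hence, by Claim~\ref{claim:antichain}(d), incomparable linear nodes $g,g'$ satisfy
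\[
\Pr[g,g'\in\bfA]=(1\pm\zeta^8)\Pr[g\in\bfA]\Pr[g'\in\bfA].
\]
Summing over the pairs and using $I_{uv}\le36$, we get $I_{uv}=\mathbb E[X]/(z_uz_v)\pm\zeta^7$.

Suppose $\bfA$ is regular, and apply Claim~\ref{claim:types}(c). If $\bfA$ does not have type $uv$, then $X=0$. If it has type $uv$, then either $X=\omega_{uv}$, or $X=0$ and $\bfA$ contains a node of type $uv$. The latter is possible only if $uv$ is exceptional. In all cases, regular or not, we have $X\le m^2$. So Claim~\ref{claim:types}(a) and (b), together with $z_uz_v\ge\zeta^{22}$, give
\[
I_{uv}\le\omega_{uv}c_{uv}+\zeta^5,\qquad\text{and}\qquad I_{uv}\ge\omega_{uv}c_{uv}-\zeta^5\ \text{ if $uv$ is not exceptional}.
\]
Subtracting these from \eqref{eq:total} proves the claim, since $J_{uv}=c_uc_v-\omega_{uv}c_{uv}$.
\end{proof}

\subsection{Construction of the Clusters}

We call a linear node $g$ \emph{significant} if $w_g\ge\zeta$.

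\begin{claim}
\label{claim:equivalence}
Comparability is an equivalence relation on the significant nodes.
\end{claim}
\begin{proof}
Let $g,g',g''$ be distinct significant nodes, with $g'$ and $g''$ both comparable to $g$. If at least one of $g',g''$ is an ancestor of $g$, then they are comparable, as is the case in any forest. Suppose then that they are incomparable descendants of $g$. By Claim~\ref{claim:first}, $Y_g\ge Y_{g'}Y_{g''}\ge\zeta^{-18}$. On the other hand, $g$ is significant, so $q_g\ge\Pr[g\in\bfA]\ge\zeta^{12}$. This gives $Y_g\le3^m/q_g\le\zeta^{-13}$, a contradiction.
\end{proof}

Let $\calK$ be the set of equivalence classes, and let $w_K(v):=\sum_{g\in K\cap G_v}w_g$. The linear nodes that are not significant have total weight at most $m\zeta$, and each $G_v$ has total weight at most $6$. Therefore
\[
\sum_{K\in\calK}w_K(v)=\sum_{g\in G_v}w_g\pm m\zeta\qquad\text{and}\qquad\sum_{K\in\calK}w_K(u)w_K(v)=S_{uv}\pm12m\zeta .
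\]
Since $12m\zeta+\zeta^4\le\eta$, Claim~\ref{claim:first} gives (P1), and Claim~\ref{claim:second} gives (P2) and (P3). This proves Lemma~\ref{lemma:clusters}, and with it Theorems~\ref{thm:main}, \ref{thm:additive} and \ref{thm:defect}.

\section{Discussion}
\label{sec:discussion}

We showed that integer complexity is NP-complete under randomized reductions, and that the defect has no constant-factor approximation unless NP $\subseteq$ BPP. Randomness enters only through the union bound in the proof of Lemma~\ref{lemma:labels}.

Several questions remain. Can the reduction be made deterministic? For our construction, it would suffice to find an explicit vector $b$ that avoids the flats in that union bound. Our gap for $\cpx{n}$ is $(\log n)^{\gamma}$, while $\cpx{n}$ is of order $\log n$. Does $\cpx{n}$ admit a polynomial-time approximation scheme? Finally, both our gadgets and Claim~\ref{claim:two-names} rely on the positivity of the terms of an expression. Does the problem remain hard when subtraction is allowed?

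\end{document}
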